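\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Se}{Setting}

\newcommand{\bd}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Local cut points in boundaries of CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary of a CAT(0) cube complex with a geometric action of a one-ended group $G$ has a local cut point exactly when $G$ splits over a two-ended subgroup or is virtually a surface group. The boundary is not assumed to be locally connected. The same holds for every CAT(0) space on which a one-ended Coxeter group acts geometrically.

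A local cut point becomes a global one in the boundary of a distant half-space, and such cut points produce splittings of the stabilizer of the half-space. We control these splittings by accessibility and $\pi$-convergence. As a consequence, if one of these boundaries is separated by a countable set then it is separated by two points.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we extend to cubulated groups and Coxeter groups the theorem of Bowditch which relates local cut points of the boundary to splittings. We begin by reviewing that theorem and the work that followed it.

The boundary of a one-ended hyperbolic group is locally connected (\cite{BM}, \cite{Swa}). Using this, Bowditch \cite{Bo1} proved that it has a local cut point if and only if the group splits over a two-ended subgroup or is virtually a surface group. His theorem is a main ingredient in the classification of one-dimensional boundaries by Kapovich and Kleiner \cite{KK}.

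Papasoglu and Swenson \cite{PS1} showed that a CAT(0) boundary of a one-ended group has no cut points, and that a cut pair forces the group to split over a two-ended subgroup or to be virtually a surface group. Later they reached the same conclusion for all finite cut sets \cite{PS2}. Whether a local cut point suffices was left open. This gap was pointed out by Haulmark \cite{H1}, who filled it for spaces with isolated flats and locally connected boundary (see \cite{H2} for Bowditch boundaries).

Local connectivity is a serious restriction. It already fails for a product of two regular trees of valence three, for the amalgams of Mihalik--Ruane \cite{MR}, and for many right-angled Coxeter groups \cite{CM}. The natural approach, which is to magnify a neighborhood of the local cut point and look for a cut pair in the limit, breaks down in its absence, because the two sides need not stay separated in the limit.

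We fix some terminology. An action is {\em geometric} if it is proper, cocompact and isometric. A point $c$ of a continuum $Z$ is a {\em local cut point} if it has an open neighborhood $U$ such that $U-\{c\}$ is the disjoint union of two open sets, both of which accumulate at $c$. This holds in particular if $c$ disconnects some connected neighborhood of itself.

Our main result is the following.

\begin{Thm}\label{T:main}
Suppose that a one-ended group $G$ acts geometrically on a proper CAT(0) space $X$, and that either $X$ is a cube complex or $G$ is a Coxeter group. The following are equivalent.
\begin{enumerate}
\item $\bd X$ has a local cut point.
\item $\bd X$ is separated by a countable set.
\item $\bd X$ is separated by two points.
\item $G$ splits over a two-ended subgroup or is virtually a surface group.
\end{enumerate}
\end{Thm}

The new implications are $(1)\Rightarrow(4)$ and $(2)\Rightarrow(4)$. There is no hypothesis on the dimension of $\bd X$ or on the flats of $X$, and the cube complex need not be special.

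A group can have non-homeomorphic CAT(0) boundaries \cite{CK}. On the other hand condition (4) is invariant under quasi-isometry, by a theorem of Papasoglu \cite{Pa} and the quasi-isometric rigidity of surface groups. So we obtain:

\begin{Cor}
Among the spaces of Theorem \ref{T:main}, the existence of a local cut point in the boundary is a quasi-isometry invariant. In particular it does not depend on the cubulation.
\end{Cor}

What the two classes of spaces have in common is a supply of convex half-spaces bounded by cocompact walls. We call this a {\em wall system} (Definition \ref{D:walls}). Theorem \ref{T:main} is deduced, with the help of \cite{PS2}, from a statement about an individual point:

\begin{Thm}\label{T:finite}
Suppose that a one-ended group acts geometrically on a proper CAT(0) space $X$ with a wall system, and let $c$ be a local cut point of $\bd X$. Then there is a finite set $F\subset\bd X$ such that $\bd X-F$ is the disjoint union of two open sets, both of which accumulate at $c$.
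\end{Thm}

Our argument needs the walls, and we do not settle the question for arbitrary CAT(0) spaces.

The strategy resembles that of \cite{PS1}, where cut points are converted into an action on a tree and $\pi$-convergence stands in for the convergence property of hyperbolic groups. We work in the boundary of a half-space $Y$ rather than in $\bd X$. If $Y$ lies far out in the direction of $c$, then the local separation at $c$ extends to all of $\bd Y$, and it cuts the boundary of the wall into two clopen sets. These sets give actions of the stabilizer of $Y$ on trees with finite edge groups, so accessibility can take the place of the Rips machine. It shows that only finitely many configurations occur, and from this we extract a periodic separation.

The closest precedent we know for the use of half-spaces is the work of Shepherd \cite{Sh}, who studied their ends in order to prove that cubulated groups are semistable. The finiteness theorem of section 3 is a consequence of results of Dunwoody and Bowditch. Our use of centralizers follows \cite{Ru}, \cite{Swe} and \cite{PS1}.

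\subsection{Plan of the paper}
Section 2 contains background and a way of recording separations of the boundary by subsets of the space. In section 3 we use trees to show that invariant algebras of clopen sets are finitely generated. In section 4 we define wall systems and check that cube complexes and Coxeter groups have them. The proof of Theorem \ref{T:finite} occupies the remaining sections. In section 5 we extend a local separation over a half-space and find an element which fixes the local cut point and pushes the half-space into itself. In section 6 we show that some such element preserves a local separation. In section 7 we spread this separation along the axis of the element, and we deduce Theorem \ref{T:main}.

\section{Separations of CAT(0) boundaries}

Our reference for CAT(0) geometry is \cite{BH}. All our CAT(0) spaces are proper, and $\bar X=X\cup\bd X$ carries the cone topology. We write $\Lambda S$ for the set of limit points in $\bd X$ of a subset $S\subset X$, or of an orbit of $S$ if $S$ is a group. A subset is bounded if and only if its limit set is empty.

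Let $Y\subset X$ be closed and convex, so that $\bd Y=\Lambda Y$. A Tits segment of length less than $\pi$ with endpoints in $\bd Y$ lies in $\bd Y$. Tits paths are continuous in the cone topology. The space of components of $\bd Y$ is the space of ends of $Y$, so these two spaces have the same Boolean algebra of clopen sets.

{\bf From now on $G$ is a one-ended group acting geometrically on the CAT(0) space $X$.} Then $\bd X$ is a continuum with more than one point. Every $g\in G$ of infinite order has an axis, whose endpoints we denote by $g^+$ and $g^-$. We fix a bound $M$ for the orders of the finite subgroups of $G$.

\subsection{Subsets and their singular sets}

\begin{Def}
Let $Y\subset X$ be closed and convex and let $A\subset Y$. The {\em singular set} of $A$ is $\sigma(A)=\Lambda(\Fr_YA)$, where $\Fr_Y$ denotes the frontier in $Y$. We write $A^\iy$ for the set of points of $\bd Y$ having a neighborhood $N$ in $\bar Y$ with $N\cap Y\subset A$. A point is {\em essential} for $A$ if it lies in the closures of both $A^\iy$ and $(Y-A)^\iy$.
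\end{Def}

Every neighborhood $N$ of a point $\xi\in\bd Y$ contains a neighborhood $N'$ such that any two points of $N'\cap Y$ are joined by a path in $N\cap Y$. Indeed, move both points along geodesics towards a base point until they reach a large fixed sphere, and then join them by a short segment. It follows that
$$\bd Y=A^\iy\sqcup(Y-A)^\iy\sqcup\sigma(A).$$
The first two sets are open, so essential points lie in $\sigma(A)$.

If $B$ is a Boolean combination of $A_1,\dots,A_r\subset Y$, then $\sigma(B)\subset\bigcup\sigma(A_i)$, and outside this union $B^\iy$ is the same combination of the $A_i^\iy$. If $Y'\subset Y$ is closed and convex and we regard $A\cap Y'$ as a subset of $Y'$, then $\sigma(A\cap Y')\subset\sigma(A)$, and $(A\cap Y')^\iy$ agrees with $A^\iy\cap\bd Y'$ outside $\sigma(A)$.

To prove Theorem \ref{T:finite} it is enough to find a subset of $X$ with finite singular set for which $c$ is essential.

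\subsection{Fixed sets}
For $L<G$ let $\Fix L$ be the set of points of $\bd X$ fixed by $L$. If $g$ has infinite order then $\Fix\langle g\rangle$ is the boundary of the union of the axes of $g$ (\cite{Ru}). In the Tits metric it is therefore a spherical suspension with poles $g^\pm$.

\begin{Lem}\label{L:fix}
Let $L<G$ be finitely generated and let $c\in\Fix L$.
\begin{enumerate}
\item There is a line joining $c$ to another point of $\Fix L$.
\item If $c$ is isolated in $\Fix L$, then $\Fix L=\{t^+,t^-\}$ and $c=t^+$ for some $t\in G$ of infinite order.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $l_1,\dots,l_k$ generate $L$. For large $r$ the set
$$C=\{x\in X: d(x,l_ix)\le r\text{ for all }i\}$$
is nonempty, closed and convex. Convexity of displacement functions gives $\bd C=\Fix L$. The centralizer $Z_L$ acts cocompactly on $C$, by the argument of \cite{Ru}. Namely, if $x_n\in C$ and $g_nx_n$ stays bounded, then the tuples $(g_nl_ig_n^{-1})_i$ take finitely many values, so the $g_n$ lie in finitely many left cosets of $Z_L$.

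By Ontaneda \cite{On} there is an $R$ such that for all $x,y\in C$ some ray in $C$ starts at $x$ and passes within $R$ of $y$. Let $\gamma$ be a ray in $C$ ending at $c$ and take $x=\gamma(n)$, $y=\gamma(0)$. A limit of the resulting rays is a line in $C$ with one endpoint at $c$. This proves (1).

If $c$ is isolated in $\bd C$ then $C$ has an isolated end, and by (1) this is not its only end. So $Z_L$ is two-ended, and (2) follows.
\end{proof}

\section{Clopen sets and trees}

In this section $J$ is a subgroup of $G$ acting cocompactly on a nonempty closed convex set $H\subset X$, and $x\in H$.

\subsection{Convergence}
The following is the $\pi$-convergence property of \cite[Section 4]{PS1}. Here $\bar B_T$ denotes a closed Tits ball in $\bd H$.

\begin{Thm}[Papasoglu--Swenson]\label{T:pi}
Let $j_n\in J$ satisfy $j_nx\to p\in\bd H$ and $j_n^{-1}x\to q\in\bd H$, and let $\theta\in[0,\pi]$. If $P\subset\bd H-\bar B_T(q,\theta)$ is compact and $Q\supset\bar B_T(p,\pi-\theta)$ is open, then $j_nP\subset Q$ for all large $n$.
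\end{Thm}

Tits balls are connected, so taking $\theta=\frac\pi2$ we get:

\begin{Cor}\label{C:conv}
Let $j_n,p,q$ be as above and let $P,Q\subset\bd H$ be clopen. If $q\notin P$ and $p\in Q$, then $j_nP\subset Q$ for all large $n$.
\end{Cor}

In particular every subgroup $K<J$ acts as a convergence group on the space of ends of $H$, with limit set the image of $\Lambda K$. For a convergence group with more than two limit points, the pairs of fixed points of loxodromic elements are dense in the pairs of limit points \cite{Tu}. In our situation this reads as follows.

\begin{Lem}\label{L:lox}
Suppose that $\Lambda K$ meets more than two components of $\bd H$. If $P,Q\subset\bd H$ are clopen sets meeting $\Lambda K$, then some $j\in K$ of infinite order has $j^+\in P$ and $j^-\in Q$.
\end{Lem}

\subsection{Finite generation}
Two subsets $P,Q$ of a set are {\em nested} if one of $P\cap Q$, $P\cap Q^*$, $P^*\cap Q$, $P^*\cap Q^*$ is empty, where $^*$ denotes the complement. A {\em cut} of a graph is a set of vertices joined to its complement by finitely many edges. We use two known results.
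\begin{itemize}
\item If a group acts on a connected graph with finite quotient, then every invariant Boolean subalgebra of the algebra of cuts has an invariant generating set whose members are pairwise nested (Bowditch \cite{Bo2}, extending a construction of Dicks and Dunwoody \cite{DD}).
\item For a finitely presented group there is a bound on the number of edges in a reduced graph of groups decomposition with finite edge groups (\cite{Du}, \cite{BF}). Here reduced means that only a loop can have its edge group equal to an adjacent vertex group.
\end{itemize}

\begin{Thm}\label{T:fg}
Every $J$-invariant Boolean algebra $\cA$ of clopen subsets of $\bd H$ is generated by finitely many $J$-orbits.
\end{Thm}
\begin{proof}
If $J$ has at most two ends then $\cA$ is finite. So we assume that the space of ends is a Cantor set. Call a clopen set {\em proper} if it is neither $\emptyset$ nor $\bd H$. We make two observations about a proper clopen set $P$.

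(a) Every nonempty clopen set $Q$ strictly contains a translate of $P$. To see this, use Lemma \ref{L:lox} to choose $j$ with $j^-\notin P$ and $j^+$ in a clopen set strictly smaller than $Q$, and apply Corollary \ref{C:conv} to the powers of $j$.

(b) If $Q,Q'$ are proper clopen sets, then $Q\subset jP\subset Q'$ for only finitely many $j\in J$. Otherwise take a sequence of such elements with $j_nx\to p$ and $j_n^{-1}x\to q$. There is a clopen neighborhood of $p$ which contains neither $Q$ nor $(Q')^*$. By Corollary \ref{C:conv} it eventually contains $j_nP$ or $j_nP^*$, a contradiction.

The clopen subsets of $\bd H$ are the cuts of a Cayley graph of $J$ modulo finite sets. So $\cA$ is generated by an invariant family of pairwise nested proper clopen sets, which we may take to be closed under complements. Let $\cN$ be a nonempty union of finitely many orbits in this family, also closed under complements. It suffices to bound the number of orbits in $\cN$ in terms of $J$.

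By (b) only finitely many members of $\cN$ lie between two given ones. Hence $\cN$, ordered by inclusion, is the set of oriented edges of a $J$-tree $T$ \cite[Chapter II]{DD}. The edge stabilizers are finite by (b). By (a) each $P\in\cN$ strictly contains some $jP$, so each edge lies on an axis and $T$ is minimal.

Every vertex of $T$ has valence at least three. Indeed, the edges leaving a vertex are disjoint sets $P_i$, and each member of $\cN$ lies in some $P_i$ or contains some $P_i^*$. If there were at most two such edges then $\bd H-\bigcup P_i$ would be a nonempty clopen set strictly containing no member of $\cN$, contrary to (a).

Subdivide the edges which are inverted by $J$ and form the quotient graph of groups. Put
$$\chi=\sum_e\frac1{|J_e|}-\sum_v\frac1{|J_v|}=\sum_v\Big(\frac{s_v}2-\frac1{|J_v|}\Big),$$
where $1/\iy=0$ and $s_v$ is the sum of $1/|J_e|$ over the half-edges at $v$. If $J_v$ is finite then $s_v|J_v|$ is the valence of $v$ in the tree. So the new vertices contribute $0$ to the last sum, and the old ones contribute at least $s_v/6$. The number of edges is therefore at most $6M\chi$.

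Collapsing a non-loop edge whose group equals an adjacent vertex group does not change $\chi$. Thus $\chi$ is at most the number of edges of a reduced decomposition. Since $J$ is a CAT(0) group it is finitely presented, and so $\chi$ is bounded.
\end{proof}

\section{Spaces with walls}

\begin{Def}\label{D:walls}
A {\em half-space} is a pair $H\subset Y$ of nonempty closed convex subsets of $X$ such that $\Fr_XY\subset H$ and the stabilizer of the pair in $G$ acts cocompactly on $H$. We denote the pair by $Y$ and call $H$ its {\em wall}. We write $Y'<Y$ if $Y'\subset Y-H$. A ray $\gamma$ {\em enters} $Y$ if $\gamma(0)\notin Y$ and $\gamma(\iy)\in\bd Y-\bd H$.

A {\em wall system} is a union of finitely many $G$-orbits of half-spaces with the following properties.
\begin{itemize}
\item[(W1)] Every ray enters infinitely many of them.
\item[(W2)] There is a $D$ such that, among any $D+1$ of them entered by one ray, there are two with $Y'<Y$.
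\end{itemize}
\end{Def}

Note that $Y-H\subset\Int Y$. As a subset of $X$, the set $Y$ has its singular set in $\bd H$. So each point of $\bd Y-\bd H$ has a neighborhood in $\bar X$ contained in $\bar Y$.

\begin{Lem}\label{L:chain}
Consider half-spaces in a wall system.
\begin{enumerate}
\item If $Y_1>Y_2>\cdots$, then each bounded set misses $Y_n$ for large $n$.
\item If $Y_1<Y_2<\cdots$, then $\bigcup Y_n=X$.
\item Every ray enters half-spaces $Y_1>Y_2>\cdots$ lying in one $G$-orbit.
\end{enumerate}
\end{Lem}
\begin{proof}
The action is proper, there are finitely many orbits of half-spaces, and stabilizers act cocompactly on walls. So a bounded set meets the walls of only finitely many half-spaces.

In (1), a point $x\in H_1$ lies outside $Y_n$ for $n>1$, so $d(x,Y_n)\ge d(x,H_n)\to\iy$. In (2), a segment from a point outside $\bigcup Y_n$ to a point of $Y_1$ would meet every $H_n$.

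By (W1), (W2) and Ramsey's theorem, a ray enters an infinite monotone sequence of half-spaces from one orbit. None of them contains its initial point, so by (2) the sequence is decreasing.
\end{proof}

\begin{Lem}\label{L:cube}
If $X$ is a cube complex then it has a wall system.
\end{Lem}
\begin{proof}
Take the closed half-spaces bounded by hyperplanes \cite{Sa}. They are convex, they form finitely many orbits, and their stabilizers act cocompactly on the hyperplanes.

Let $\gamma$ be a ray. The number of hyperplanes $H$ separating $\gamma(0)$ from $\gamma(t)$ tends to infinity with $t$. For such an $H$ the convex function $d(\gamma(\cdot),H)$ vanishes before time $t$ and is positive at $t$, so it increases to infinity after $t$. Hence $\gamma$ enters the side of $H$ containing $\gamma(t)$, and (W1) holds.

Two half-spaces entered by one ray are comparable unless their hyperplanes meet. At most $\dim X$ hyperplanes meet pairwise, so (W2) holds.
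\end{proof}

\begin{Lem}\label{L:cox}
If $G$ is a Coxeter group then $X$ has a wall system.
\end{Lem}
\begin{proof}
Fix $o\in X$ and $\rho$ such that $Go$ is $\rho$-dense. Say that $w\in G$ is {\em near} $x\in X$ if $d(x,wo)\le\rho$. Each reflection $r$ divides the vertices of the Cayley graph into two {\em roots}, and the edges between them are the ones flipped by $r$. The fixed set $X^r$ is nonempty and convex, and the centralizer of $r$ acts cocompactly on it \cite{Ru}.

There are finitely many conjugacy classes of reflections. So if $r$ flips an edge close to $w$, then $X^r$ is close to $wo$. Conversely, if $X^r$ is close to $wo$ then $w^{-1}rw$ lies in a fixed finite set, and so $r$ flips an edge close to $w$.

Choose $R$ large, independently of $r$, and let $H$ be the closed $R$-neighborhood of $X^r$. Then the elements near a point $x\in X-H$ all lie in one root of $r$, and this root is locally constant in $x$. For a root $\alpha$ of $r$, let $Y_\alpha$ be the union of $H$ with the points of $X-H$ assigned to $\alpha$. It is closed and its frontier lies in $H$. It is convex, since a geodesic that left it and came back would leave and re-enter the convex set $H$. So the pairs $H\subset Y_\alpha$ are half-spaces, and they form finitely many orbits.

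Each point of $X$ lies in the set $H$ of boundedly many reflections. Let $\gamma$ be a ray. The number of roots which contain the elements near $\gamma(t)$, but not those near $\gamma(0)$, tends to infinity with $t$. For all but boundedly many of them $H$ misses both points and meets the segment between them. As in Lemma \ref{L:cube}, $\gamma$ enters the corresponding half-spaces. This gives (W1).

By Niblo--Reeves \cite{NR} there is a bound on the size of a family of pairwise non-nested roots. So for any $k$, among sufficiently many half-spaces entered by one ray we find roots $\alpha_1\supsetneq\dots\supsetneq\alpha_k$. Let $H_1$ be the wall of $Y_{\alpha_1}$, and suppose that $x\in Y_{\alpha_k}$ does not lie in $Y_{\alpha_1}-H_1$. An element near $x$ is then at bounded distance both from $\alpha_k$ and from the complement of $\alpha_1$. These sets are at distance at least $k$. Hence $Y_{\alpha_k}<Y_{\alpha_1}$ once $k$ is large, which gives (W2).
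\end{proof}

\section{A local cut point cuts distant half-spaces}

\begin{Se}\label{S:main}
{\bf Until the proof of Theorem \ref{T:finite} is complete, $X$ has a wall system and $c$ is a local cut point of $\bd X$. We assume, aiming at a contradiction, that $c$ is not essential for any subset of $X$ with finite singular set.} The same is then true of every point of $Gc$.
\end{Se}

By Lemma \ref{L:chain} there are half-spaces $Y_1>Y_2>\cdots$ in one $G$-orbit with $c\in\bd Y_n-\bd H_n$. We use only half-spaces from this orbit.

\begin{Lem}\label{L:lift}
For all large $n$ there is a set $A_n\subset Y_n$ with $\sigma(A_n)=\{c\}$ for which $c$ is essential.
\end{Lem}
\begin{proof}
Write $U-\{c\}=U_0\sqcup U_1$ as in the definition of a local cut point. Choose a closed neighborhood $N$ of $c$ in $\bar X$ with $N\cap\bd X\subset U$. The sets $U_0\cap N$ and $U_1\cap N$ are disjoint and closed in the metrizable space $N-\{c\}$. So there is a continuous $\varphi:N-\{c\}\to[0,1]$ which equals $i$ on a neighborhood of $U_i\cap N$.

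The set $S=\{0<\varphi<1\}$ lies in $X$, and $\Lambda S\subset\{c\}$. As $c$ is interior to $N$, the intersection $S_0$ of $S$ with the frontier of $N$ is bounded. Define $f:X\to\R/\Z$ to be $\varphi$ modulo $1$ on $N\cap X$, and $0$ elsewhere. Then $f$ is continuous outside $S_0$.

For large $n$ the convex set $Y_n$ misses $S_0$, so the restriction of $f$ lifts to a continuous $\tilde f:Y_n\to\R$. On $N\cap Y_n$ the function $\tilde f-\varphi$ is continuous and integer valued. It is therefore constant near $c$, and we choose the lift so that the constant is $0$. Let $A_n=\{\tilde f>\frac12\}$. Its frontier in $Y_n$ lies in $S$, so $\sigma(A_n)\subset\{c\}$. Near $c$ we have $U_1\subset A_n^\iy$ and $U_0\subset(Y_n-A_n)^\iy$, so $c$ is essential.
\end{proof}

\begin{Def}
Let $Y$ be a half-space with wall $H$ and stabilizer $J$. A set $A\subset Y$ is {\em admissible} if $\sigma(A)$ is a finite subset of $Gc-\bd H$. Its {\em trace} is $\tr A=A^\iy\cap\bd H$.
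\end{Def}

The admissible sets form a Boolean algebra, and $\tr$ is a $J$-equivariant homomorphism from it to the algebra of clopen subsets of $\bd H$.

\begin{Lem}\label{L:trace}
If $A\subset Y$ is admissible and $\tr A=\emptyset$, then $A^\iy=\emptyset$.
\end{Lem}
\begin{proof}
First we check that $\bd H\ne\emptyset$. By our choice of orbit there is a $g$ with $gY<Y$. Then $Y$ contains the walls $g^kH$ and $X-Y$ contains the walls $g^{-k}H$, for $k\ge1$. So both sets are unbounded. Since $X$ has one end, their common frontier is unbounded, and so is $H$.

Every point of $\bd H$ has a neighborhood missing $A$, so $\bar A\cap H$ is bounded. Now regard $A$ as a subset of $X$. Its frontier lies in $\Fr_YA\cup(\bar A\cap H)$, so its singular set is a finite subset of $Gc$. By Setting \ref{S:main} it has no essential point, that is, $A^\iy$ and $(X-A)^\iy$ have disjoint closures. These closures cover $\bd X$, which is connected and has no isolated points. As $(X-A)^\iy$ contains $\bd H$, we conclude that $A^\iy$ is empty. At points of $\bd Y-\bd H$ it makes no difference whether $A^\iy$ is computed in $X$ or in $Y$, and the Lemma follows.
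\end{proof}

\begin{Lem}\label{L:gen}
Every family $\cS$ of admissible subsets of $Y$ has a finite subfamily $\cS_0$ with the following property. For each $A\in\cS$ there is a Boolean combination $B$ of $J$-translates of members of $\cS_0$ such that $A^\iy$ and $B^\iy$ differ in a finite set.
\end{Lem}
\begin{proof}
Consider the algebra generated by the $J$-translates of the traces of members of $\cS$. By Theorem \ref{T:fg}, finitely many members of $\cS$ suffice to generate it in this way. Let $\cS_0$ consist of these. Given $A\in\cS$, choose a combination $B$ with $\tr B=\tr A$ and apply Lemma \ref{L:trace} to $A\sd B$.
\end{proof}

\begin{Lem}\label{L:contr}
There are arbitrarily large $m$ for which some $u\in G$ satisfies $uc=c$ and $uY_m<Y_m$.
\end{Lem}
\begin{proof}
Write $Y_n=g_nY_1$ and let $J$ be the stabilizer of $Y_1$. Apply Lemma \ref{L:gen} to the admissible sets $g_n^{-1}A_n\subset Y_1$, for $n$ large. The point $g_n^{-1}c$ is essential for $g_n^{-1}A_n$, and hence for the corresponding combination $B$. So it lies in the singular set of a $J$-translate of a member of $\cS_0$. Thus the points $g_n^{-1}c$ fall into finitely many $J$-orbits.

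We can therefore find arbitrarily large $m<n$ and $j\in J$ with $jg_m^{-1}c=g_n^{-1}c$. The element $u=g_njg_m^{-1}$ fixes $c$ and carries $Y_m$ to $Y_n$.
\end{proof}

\section{Some contraction fixes a germ}

\begin{Se}
{\bf We fix $Y=Y_m$, with $m$ as in Lemmas \ref{L:lift} and \ref{L:contr}.} Let $H$ be its wall and $J$ its stabilizer. Let $K$ be the stabilizer of $c$ in $J$, and put $\Lambda=\Lambda K\subset\bd H$. A {\em contraction} is an element $v\in G$ with $vc=c$ and $vY<Y$. We fix one contraction $u$.
\end{Se}

For an admissible set $A$ let $[A]$ be the germ at $c$ of the subset $A^\iy-\{c\}$ of $\bd X-\{c\}$. The map $A\mapsto[A]$ respects Boolean operations. We write $0$ and $1$ for the empty and the full germ, and call all other germs {\em nontrivial}. So $[A]$ is nontrivial if and only if $c$ is essential for $A$. Let
$$\cG=\{[A]:A\subset Y,\ \sigma(A)\subset\{c\}\}.$$
By a {\em representative} of a member of $\cG$ we mean a set $A$ as in this formula.

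The algebra $\cG$ is $K$-invariant, and it contains a nontrivial germ by Lemma \ref{L:lift}. If $v$ is a contraction then $v^{-1}[A]=[v^{-1}A\cap Y]$, so $v^{-1}\cG\subset\cG$. This section is devoted to the following statement.

\begin{Thm}\label{T:germ}
Some contraction fixes a nontrivial member of $\cG$.
\end{Thm}

If $\cG$ is finite then $u^{-1}$ permutes it, and a power of $u$ will do. The poles in the boundary of $F_2\times\Z$ show that algebras of germs of this kind can be infinite, and this case takes more work. {\bf For the rest of the section we assume that $\cG$ is infinite.}

\begin{Lem}\label{L:germgen}
The algebra $\cG$ is generated by finitely many $K$-orbits, and it has finitely many $K$-orbits of atoms.
\end{Lem}
\begin{proof}
If $\sigma(A)\subset\{c\}$ and $j\in J-K$, then $c\notin\sigma(jA)$ and so $[jA]$ is trivial. Lemma \ref{L:gen} therefore shows that every subset of $\cG$ lies in the algebra generated by the $K$-orbits of finitely many of its members. Applied to $\cG$ itself, this gives the first claim.

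Now apply it to the set of atoms. An atom which is a Boolean combination of finitely many atoms is either one of them or the complement of their union. The second possibility would make $\cG$ finite.
\end{proof}

\begin{Lem}\label{L:index}
Let $v$ be a contraction.
\begin{enumerate}
\item If $v$ fixes a point $c^-$ which is joined to $c$ by a line, then $c^-\notin\bd Y$.
\item For every $k\in\Z$, the index of $K\cap v^kKv^{-k}$ in $K$ is at most $D$.
\item $v\Lambda=\Lambda$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $\ell$ be a line from $c^-$ to $c$. By Lemma \ref{L:chain} there is a $k$ with $\ell(0)\notin v^kY$. The convex function $d(\ell(s),v^kY)$ is positive at $0$ and vanishes for large $s$, so it is unbounded as $s\to-\iy$. Hence $c^-\notin\bd(v^kY)$, and we apply $v^{-k}$.

(2) The index is the size of the $K$-orbit of $Y'=v^kY$, and we may assume that $k\ne0$. Suppose that $j_0Y',\dots,j_DY'$ are distinct, with $j_i\in K$. By Lemma \ref{L:fix} there is a line $\ell$ from some $c^-$ to $c$ whose endpoints are fixed by $v,j_0,\dots,j_D$. By (1), $c^-$ lies in the boundary of none of the $j_iY'$. So some subray of $\ell$ enters all of them.

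By (W2) there is a $j\in K$ with $jY'<Y'$. The half-spaces $j^nY'$, $n\in\Z$, then form a chain. If $k<0$ they all contain $Y$. If $k>0$ they all lie in $Y-H$. Either way we contradict Lemma \ref{L:chain}.

(3) By (2) for $k=\pm1$, the groups $K$ and $vKv^{-1}$ are commensurable. So they have the same limit set.
\end{proof}

Let $\cI\subset\cG$ be the set of germs having a representative whose trace misses $\Lambda$. It is a $K$-invariant ideal. By Lemma \ref{L:index}(3) we have $v^{-1}\cI\subset\cI$ for every contraction $v$. We distinguish two cases.

\subsection{The case $\cI\ne\{0\}$}

\begin{Lem}\label{L:atoms}
Every nonzero $E\in\cI$ is a finite union of atoms of $\cG$, and its stabilizer in $K$ is finite.
\end{Lem}
\begin{proof}
Let $A$ represent $E$, with $P=\tr A$ disjoint from $\Lambda$. Let $j_n\in K$ be distinct and let $x\in H$. After passing to a subsequence, $j_nx\to p$ and $j_n^{-1}x\to q$ with $p,q\in\Lambda$. Neither point lies in $P$. By Corollary \ref{C:conv}, for large $n$ we have $j_nP\cap P=\emptyset$. Also, for any given clopen $Q\subset\bd H$, the set $j_n^{-1}P$ eventually lies in whichever of $Q,Q^*$ contains $q$.

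By Lemma \ref{L:trace}, admissible sets with disjoint traces have disjoint germs. The first observation now shows that $jE\cap E=0$ for all but finitely many $j\in K$. The second shows that, for each $E'\in\cG$, the germ $E\cap jE'$ is $0$ or $E$ for all but finitely many $j\in K$. Since $\cG$ is generated by finitely many $K$-orbits, only finitely many members of $\cG$ lie below $E$.
\end{proof}

Let $b$ be the number of $K$-orbits of atoms of $\cG$.

\begin{Lem}\label{L:count}
Let $E\in\cI$ be an atom of $\cG$ and let $v$ be a contraction. For every $k\ge0$, the germ $v^{-k}E$ is a union of at most $bDM$ atoms of $\cG$.
\end{Lem}
\begin{proof}
The germ $E_k=v^{-k}E$ lies in $\cI$, so it is a finite union of atoms. The translates of $E$ by $K$ are pairwise equal or disjoint, and by Lemma \ref{L:atoms} the stabilizer of $E$ has order at most $M$. The same holds for the translates of $E_k$ by $v^{-k}Kv^k$, and hence by $K_k=K\cap v^{-k}Kv^k$.

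If two atoms $E'$ and $jE'$, with $j\in K_k$, both lie below $E_k$, then $jE_k$ meets $E_k$ and so $jE_k=E_k$. Thus $E_k$ contains at most $M$ atoms from each $K_k$-orbit. By Lemma \ref{L:index}(2) there are at most $bD$ such orbits.
\end{proof}

Suppose that $\cI\ne\{0\}$. By Lemma \ref{L:atoms} we can choose atoms $E_0,E_1,\dots$ in $\cI$ with $E_{i+1}\subset u^{-1}E_i$. Two of them lie in one $K$-orbit, say $E_{i+n}=jE_i$ with $n\ge1$. Put $E=E_i$ and $v=u^nj$. Then $v$ is a contraction, since $vY=u^nY$, and $vE\subset E$. So
$$E\subset v^{-1}E\subset v^{-2}E\subset\cdots.$$
By Lemma \ref{L:count} this sequence stabilizes, and hence $vE=E$. An atom of an infinite algebra is nontrivial, so Theorem \ref{T:germ} holds in this case.

\subsection{The case $\cI=\{0\}$}

Since $\cG$ is infinite, there are pairwise disjoint sets $B_1,\dots,B_4\subset Y$ representing nonzero members of $\cG$. Their traces are disjoint clopen sets, and each of them meets $\Lambda$ because $\cI=\{0\}$.

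\begin{Lem}\label{L:pole}
There is a contraction $t$ such that $t^+=c$ and $K$ fixes $t^-$.
\end{Lem}
\begin{proof}
By Lemma \ref{L:lox} there are $g,h\in K$ of infinite order with
$$g^+\in\tr B_1,\quad g^-\in\tr B_2,\quad h^+\in\tr B_3,\quad h^-\in\tr B_4.$$
We claim that $c$ is isolated in $\Fix\langle g,h\rangle$. As $\bd Y-\bd H$ is a neighborhood of $c$, it is enough to rule out a fixed point $\zeta\ne c$ in this set.

Such a point lies in the suspension $\Fix\langle g\rangle$, and it is not a pole because $g^\pm\in\bd H$. So the Tits segments from $\zeta$ to $g^+$ and to $g^-$ have length less than $\pi$ and meet only at $\zeta$. They lie in $\bd Y$, and at least one of them misses $c$. Each set $B_i^\iy-\{c\}$ is clopen in $\bd Y-\{c\}$, so $\zeta\in B_1^\iy\cup B_2^\iy$. The same argument with $h$ gives $\zeta\in B_3^\iy\cup B_4^\iy$. This is impossible, since the $B_i$ are disjoint, and the claim follows.

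By Lemma \ref{L:fix}(2) we have $\Fix\langle g,h\rangle=\{t^+,t^-\}$ for some $t$ with $t^+=c$. If $w\in G$ fixes $c$, then $\Fix\langle g,h,w\rangle$ has a second point by Lemma \ref{L:fix}(1), so $w$ fixes $t^-$. In particular $K$ and $u$ fix $t^-$, and $t^-\notin\bd Y$ by Lemma \ref{L:index}(1).

The half-spaces $t^kY$ are distinct, since $t^+\notin\bd H$. Any finite number of them are entered by one subray of an axis of $t$. By (W2) there is an $n\ne0$ with $t^nY<Y$. If $n$ were negative then $t^-$ would lie in $\bd Y$. So $n>0$, and we replace $t$ by $t^n$.
\end{proof}

The union of the lines from $t^-$ to $t^+$ is a closed convex set of the form $\R\times C$. It is $K$-invariant, so its boundary contains $\Lambda$. The element $t$ acts on it as the product of a translation of $\R$ and an isometry $\tau$ of $C$ with a fixed point. On $\bd(\R\times C)$ it therefore acts as $(\mathrm{id},\tau)$.

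The closure of the group generated by $(\mathrm{id},\tau)$ is compact. It acts continuously on $\bd(\R\times C)$, and it preserves $\Lambda$ by Lemma \ref{L:index}(3). The stabilizer in this compact group of a clopen subset of $\Lambda$ is open, so it has finite index. Hence some power $v=t^n$, $n\ge1$, preserves $\Lambda\cap\tr B_1$.

It follows that the trace of $B_1\sd(v^{-1}B_1\cap Y)$ misses $\Lambda$. The germ of this set lies in $\cI$, so it is $0$. Thus the contraction $v$ fixes the nontrivial germ $[B_1]$. This finishes the proof of Theorem \ref{T:germ}.\qed

\section{Local cut points give splittings}

\subsection{From an invariant germ to a finite cut}

\begin{proof}[Proof of Theorem \ref{T:finite}]
By Theorem \ref{T:germ} there are a contraction $v$ and a set $A\subset Y$ with $\sigma(A)=\{c\}$ such that $[A]$ is nontrivial and fixed by $v$. The set
$$B=A\sd(v^{-1}A\cap Y)$$
has $\sigma(B)\subset\{c\}$ and $[B]=0$.

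We first arrange that $\Lambda B\subset\{c\}$. Choose a closed neighborhood $N$ of $c$ in $\bar X$ such that $N-\{c\}$ misses $B^\iy$. Then no point of $N-\{c\}$ lies in $\Lambda B$. The frontier of $B-N$ in $Y$ is contained in
$$(\Fr_YB-\Int N)\cup(\bar B\cap\Fr N),$$
so it has no limit point and is bounded. For large $n$ the connected set $v^nY$ misses this frontier and meets $N$, so it misses $B-N$. Replacing $Y$ by $v^nY$ and $A$ by $A\cap v^nY$ replaces $B$ by $B\cap v^nY\subset B\cap N$. So we may indeed assume that $\Lambda B\subset\{c\}$.

Let $\Sigma=Y-vY$. By Lemma \ref{L:chain} the sets $v^k\Sigma$, $k\in\Z$, partition $X$. Define a $v$-invariant subset of $X$ by
$$A'=\bigcup_{k\in\Z}v^k(A\cap\Sigma).$$
For $k\ge1$, the sets $A$ and $v^kA$ agree on $v^kY$ outside $vB\cup\dots\cup v^kB$, and this union can accumulate only at $c$. The open set $O=\Int Y-v^3Y$ does not accumulate at $c$. Hence $(A\sd A')\cap O$ is bounded, and so is $\Fr_YA\cap O$. It follows that $\Fr_XA'\cap O$ is bounded.

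Now $O$ contains $v\Sigma$ and $\Fr_XA'$ is $v$-invariant. So $\Fr_XA'$ lies within bounded distance of an axis of $v$, and $\sigma(A')\subset\{v^+,v^-\}$.

Next consider $A''=(A\sd A')\cap vY$ as a subset of $X$. Its frontier lies in
$$\Fr_YA\ \cup\ \Fr_XA'\ \cup\ (\overline{A''}\cap vH).$$
The last set is bounded, because $vH\subset v\Sigma\subset O$ and $A''\cap O$ is bounded. So $\sigma(A'')\subset\{c,v^+,v^-\}$.

Both $A'$ and $A''$ are subsets of $X$ with finite singular set. By Setting \ref{S:main} their germs at $c$ are trivial. But $A=A'\sd A''$ on $vY$, whose closure is a neighborhood of $c$. So $[A]$ is trivial, a contradiction.

Thus $c$ is essential for some subset of $X$ with finite singular set, and we take $F$ to be that singular set.
\end{proof}

\subsection{The splitting}
We use the following theorem from \cite{PS2}.

\begin{Thm}[Papasoglu--Swenson]\label{T:cuts}
If a finite set separates the boundary of a CAT(0) space on which a one-ended group acts geometrically, then the group splits over a two-ended subgroup or is virtually a surface group.
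\end{Thm}

In view of Lemmas \ref{L:cube} and \ref{L:cox}, Theorem \ref{T:main} is a special case of the next result.

\begin{Thm}
Suppose that a one-ended group $G$ acts geometrically on a proper CAT(0) space $X$ with a wall system. Then conditions {\rm(1)--(4)} of Theorem \ref{T:main} are equivalent.
\end{Thm}
\begin{proof}
$(1)\Rightarrow(4)$. Combine Theorems \ref{T:finite} and \ref{T:cuts}.

$(4)\Rightarrow(3)$. This is known (see \cite{PS1}), and we include the short argument. If $G$ is virtually a surface group then $\bd X$ is a circle. Otherwise let $\ell$ be an axis of an element $v$ of infinite order in the edge group. The Bass--Serre tree provides a $v$-invariant set $A\subset X$ whose frontier lies within some distance $r$ of $\ell$, and such that both $A$ and $X-A$ contain points arbitrarily far from $\ell$.

Take $x_n\in A$ with $d(x_n,\ell)\to\iy$. After applying powers of $v$, we may assume that their projections $y_n$ to $\ell$ are bounded. The segments $[y_n,x_n]$ subconverge to a ray $\gamma$ with $d(\gamma(s),\ell)=s$, and $\gamma(s)\in A$ for $s>r$. Its endpoint is not $v^\pm$, so it lies in $A^\iy$. The same applies to $X-A$, so $\{v^+,v^-\}$ separates $\bd X$.

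$(3)\Rightarrow(2)$. This is clear.

$(2)\Rightarrow(1)$. Let $F$ be countable and write $\bd X-F=P\sqcup Q$, with $P,Q$ nonempty and $\bar P\cap Q=P\cap\bar Q=\emptyset$. Nonempty open subsets of the continuum $\bd X$ are uncountable, so $\bar P\cup\bar Q=\bd X$. Hence $\bar P\cap\bar Q$ is a nonempty compact subset of $F$, and it has an isolated point $c$. Let $U$ be an open set meeting $\bar P\cap\bar Q$ only in $c$. Then $U-\{c\}$ is the disjoint union of the open sets $U-\bar Q$ and $U-\bar P$. They contain $U\cap P$ and $U\cap Q$ respectively, so both accumulate at $c$.
\end{proof}

\end{document}
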